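\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\title{Converse theorems for the arc invariants of real analytic function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fukui invariants, taken component by component, are complete invariants for the classification of real isolated singularities with a given link up to arc-analytic homeomorphisms, in any number $d\geq4$ of variables. The homeomorphisms are not required to be subanalytic. For Nash germs in $d\geq3$ variables, with arbitrary singularities and a given semi-algebraic type, we give complete invariants for blow-Nash equivalence up to any finite order. They are the Fukui invariants, the Euler characteristics of the spaces of truncated arcs, and one further family of integers which accounts for the jacobians.
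\end{abstract}

\maketitle

\section*{Introduction}

The blow-analytic equivalence of T.-C.~Kuo \cite{Kuo} and the blow-Nash equivalence of G.~Fichou \cite{Fi} identify two real analytic function germs $f,g:(\R^d,0)\to(\R,0)$ when $f=g\circ h$ for a homeomorphism $h$ that lifts to an isomorphism between two modifications of $\R^d$. In the second relation the isomorphism is Nash and respects the multiplicities of the jacobians. In both cases $h$ and $h^{-1}$ are arc-analytic, which means that they send analytic arcs to analytic arcs.

The usual invariants of these relations are defined by means of arcs. T.~Fukui \cite{Fu,IKK} records the orders which $f$ takes along arcs. S.~Koike and A.~Parusi\'nski \cite{KP1} collect in a zeta function the Euler characteristics of the spaces of truncated arcs of each order. Fichou \cite{Fi} replaces the Euler characteristic with the virtual Poincar\'e polynomial. These invariants show that germs are different. It is much harder to deduce an equivalence from their equality, because the standard way to construct $h$ is to trivialize a family \cite{Kuo,PP}, and two germs with the same invariants need not lie in a trivial family. There is a complete classification in two variables \cite{KP2}. In more variables, the converse results that we know concern special germs, such as the Brieskorn polynomials \cite{KP1,Ca2}.

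In this paper we prove converse theorems for general germs. The first one says that the Fukui invariants are the only obstruction to the existence of an arc-analytic homeomorphism. Let $f$ and $g$ be isolated singularities in $d\geq4$ variables whose links are diffeomorphic, as cooriented hypersurfaces of the sphere. If the links are connected, then $f=g\circ h$ with $h$ and $h^{-1}$ arc-analytic if and only if $f$ and $g$ have the same Fukui invariants with signs. For general links, one has to record also which components are joined by the arcs of each order (theorem \ref{mainA}). The homeomorphism is analytic outside the origin. A version for the arcs not contained in the zero set holds for all germs in $d\geq3$ variables (theorem \ref{mainA0}).

The second one describes what the zeta functions classify. We say that two Nash germs are blow-Nash equivalent up to order $M$ if they satisfy the usual definition, except that the modifications, instead of being proper, are only asked to lift the arcs along which the function has order at most $M$ (definition \ref{deforder}). The homeomorphism is now semi-algebraic. Within a semi-algebraic type, and without the condition on jacobians, this relation is decided by the Fukui invariants and the zeta functions of Koike and Parusi\'nski, both taken component by component. With that condition, one more integer is needed for each order and each pair of components (theorem \ref{mainB}).

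These results do not classify germs up to blow-Nash equivalence itself. The homeomorphisms of the first theorem are not claimed to be subanalytic, so that the relation is coarser than the arc-analytic equivalence of J.-B.~Campesato \cite{Ca1}. In the second theorem one cannot take $M=\infty$: Fichou's zeta function separates germs which are equivalent up to every finite order (example \ref{ovals}).

Both proofs cut the space of arcs into cells, each of which gives two balls in the real Milnor fibres. The invariants tell us when the cells of $f$ can be paired with those of $g$, and the balls are then moved into place one after the other. The cells are modelled on weak N\'eron models \cite{BLR}, and the successive moves on the classical proof that $\R^n$ is homogeneous with respect to its countable dense subsets. The idea of obtaining non-subanalytic arc-analytic maps from infinitely many blowings-up goes back to \cite{BMP,Ku}. A refinement of the Fukui invariants by components appears in \cite{KP2}.

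Cells are constructed in section \ref{s1} and moved in section \ref{s2}. Section \ref{s3} deals with the Fukui invariants. In section \ref{s4} we turn to zeta functions, and we apply our results to the Brieskorn polynomials left undecided in \cite{KP1}.

\section{Arcs and cells}\label{s1}

\subsection{Types of arcs}

Let $f:(\R^d,0)\to(\R,0)$ be a nonzero analytic germ, and put $V=f^{-1}(0)$. We treat together two kinds of \emph{pairs} $(Y,F)$:
\begin{itemize}
\item $Y=\R^d$ and $F=f$,
\item $Y=V$ and $F=|x|^2$, when $V\neq\{0\}$ and $f$ has no critical point outside the origin.
\end{itemize}
Put $m=\dim Y$. Near the origin, $Y\setminus F^{-1}(0)$ is an oriented manifold on which $F$ is a submersion (we orient $V\setminus\{0\}$ as the boundary of $\{f<0\}$). Its connected components in a small ball are called the \emph{chambers}.

An \emph{arc} is an analytic germ $\gamma:(\R,0)\to(Y,0)$, and its \emph{order} is $\ord F\circ\gamma$.

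\begin{defi}
The \emph{type} of an arc $\gamma$ of finite order $n$ is $(n,\{A,B\})$, where $A$ and $B$ are the chambers containing $\gamma(t)$ for small $t>0$ and for small $t<0$. We denote by $T(f)$ the set of types of the arcs of $(\R^d,f)$.
\end{defi}

\begin{rmk}\label{classical}
If each of the sets $\{f>0\}$ and $\{f<0\}$ has at most one chamber, then $T(f)$ carries the same information as the finite orders in the Fukui invariants with signs of \cite{IKK}.
\end{rmk}

\subsection{Cells and resolution of singularities}

Denote by $(t,y)$ the coordinates of $\R\times\R^{m-1}$, by $H$ the hyperplane $t=0$, and by $D_r\subset\R^{m-1}$ the closed ball of radius $r$.

\begin{defi}
A \emph{cell} of order $N$ is an analytic map $\phi$ from a neighbourhood of $H$ to $Y$ such that:
\begin{enumerate}
\item $\phi(H)=\{0\}$ and $F\circ\phi=\pm t^N$,
\item for each $r$ there is $\delta>0$ such that $\phi$ is an injective immersion on $\{0<|t|\leq\delta\}\times D_r$,
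\item if $Y=\R^d$, the jacobian determinant of $\phi$ is $t^{\nu-1}$ times a unit, for some integer $\nu=\nu(\phi)$.
\end{enumerate}
\end{defi}

The two halves $t>0$ and $t<0$ of a cell are sent into chambers $A$ and $B$, and the \emph{type} of the cell is $(N,\{A,B\})$. Its \emph{sign} is $+1$ if the orientations pulled back to the two halves come from one orientation of $\R^m$, and $-1$ otherwise. For $Y=\R^d$ the sign is $(-1)^{\nu-1}$.

An arc $\gamma$ of finite order \emph{lifts} to $\phi$ if $\gamma=\phi\circ\alpha$ for an analytic germ $\alpha$ with $\alpha(0)\in H$. The lift is unique by (2). If $k$ is the order of $t\circ\alpha$, called the \emph{contact}, then $\gamma$ has order $kN$. Its chambers are $\{A,B\}$ when $k$ is odd. When $k$ is even they are $\{A,A\}$ or $\{B,B\}$, according to the sign of the leading coefficient of $t\circ\alpha$.

\begin{defi}
A \emph{system} is a countable family of cells such that every arc of finite order lifts to exactly one of them. A \emph{Nash system} consists of semi-algebraic cells, finitely many of each order.
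\end{defi}

\begin{lemma}\label{disjoint}
Let $\phi,\phi'$ be two cells of a system, and $r>0$. For $\delta$ small, the images of $\{0<|t|\leq\delta\}\times D_r$ under $\phi$ and $\phi'$ are disjoint.
\end{lemma}

\begin{proof}
Otherwise the semi-analytic set defined by $\phi(t,y)=\phi'(t',y')$, $t\neq0$ and $y,y'\in D_r$ has a limit point in $H\times H$. The curve selection lemma then gives an arc of finite order which lifts to both cells.
\end{proof}

Cells are obtained from charts in which $F$ is a monomial. Consider coordinates $(x,v,z)\in\R^r\times\R^l\times\R^q$, with $r\geq1$ and $r+l+q=m$, and put $P=\{x=v=0\}$. A \emph{monomial chart} is an analytic map $\omega$ from a neighbourhood of $P$ to $Y$, such that $\omega(P)=\{0\}$ and $F\circ\omega=\pm\prod x_i^{N_i}$ with all $N_i\geq1$. We ask that $\omega$ be an injective immersion outside $\prod x_i=0$ near each compact subset of $P$. If $Y=\R^d$, we also ask that its jacobian be a monomial in $x$ times a unit.

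\begin{lemma}\label{monomial}
Let $\omega$ be a monomial chart. There is a family of cells, finitely many of each order, with the following property. An arc of finite order lifts to one of them if and only if it lifts to $\omega$ with origin in $P$, and it then lifts to only one. The cells are Nash if $\omega$ is Nash.
\end{lemma}

\begin{proof}
Take $J\subset\{1,\dots,l\}$. Put $v_j=x_1v'_j$ for $j\notin J$, and denote by $\xi=(x,v_J)\in\R^p$ the remaining normal coordinates. Take a primitive vector $a\in\Z_{>0}^p$ whose entries indexed by $J$ are smaller than $a_1$. Complete it to a basis $a,b_1,\dots,b_{p-1}$ of $\Z^p$, and put
$$\xi_i=t^{a_i}w_1^{b_{1,i}}\cdots w_{p-1}^{b_{p-1,i}}.$$
This is an automorphism of $(\R^*)^p$. Restrict $w$ to one of the $2^{p-1}$ open orthants, each of which is Nash isomorphic to $\R^{p-1}$. In the variables $(t,w,v',z)$ the function becomes $\pm t^Nw^\mu$, with $N=\sum_{i\leq r}a_iN_i$. Taking $t|w^\mu|^{1/N}$ as first coordinate, we obtain a cell. A bound on $N$ bounds $a$, so there are finitely many cells of each order.

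Consider an arc $(x,v,z)$ with origin in $P$, such that no $x_i$ vanishes identically. Let $J$ be the set of indices with $\ord v_j<\ord x_1$, and write the vector of orders of $\xi$ as $ka$ with $a$ primitive. Then $t$ has order $k$ and each $w_i$ has order $0$. So the arc lifts to the cell given by $J$, $a$ and the orthant of $w(0)$. Conversely, these three data are determined by the arc.
\end{proof}

\begin{prop}\label{exist}
Every pair $(Y,F)$ has a system. If $f$ is Nash, then $(\R^d,f)$ has a Nash system.
\end{prop}

\begin{proof}
Let $\sigma$ be a resolution of singularities \cite{Hi}, which is an isomorphism over $Y\setminus F^{-1}(0)$, such that $F\circ\sigma$ has normal crossings, simultaneously with $\jac\sigma$ if $Y=\R^d$. If $Y=V$, we discard the components of the resolution which lie entirely over the origin.

Cover the compact set $\sigma^{-1}(0)$ by finitely many relatively compact charts adapted to the divisor. By analytic cell decomposition \cite{DM}, we can split $\sigma^{-1}(0)$ into finitely many pieces of the following form. A piece lies in one stratum $x_1=\dots=x_r=0$ of the divisor in one chart. After a permutation of the other coordinates, it is a graph $v=\zeta(z)$ over an open set analytically isomorphic to $\R^q$. Replace $v$ by $v-\zeta(z)$, and absorb the unit of $F\circ\sigma$ in $x_1$. Then $\sigma$ becomes a monomial chart along the piece.

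An arc of finite order has a unique lift to the resolution, and the origin of this lift lies in exactly one piece. We conclude by lemma \ref{monomial}. If $f$ is Nash, all these choices can be made semi-algebraic \cite{BCR}.
\end{proof}

\subsection{Subdivision}

To \emph{subdivide} a cell $\phi$ of order $N$, cut $H$ into the three parts $y_1>0$, $y_1<0$ and $y_1=0$. The first two give cells. Along the third one $\phi$ is a monomial chart, with $x=t$ and $v=y_1$, and we apply lemma \ref{monomial}. A system remains a system under this operation. The new cells are the following, where the values of $\nu$ refer to the case $Y=\R^d$.
\begin{description}
\item[S1] Two cells with the same type, sign and $\nu$ as $\phi$.
\item[S2] The cell $\phi(t,ty_1,y_2,\dots)$. It has the same type, the opposite sign, and exponent $\nu+1$.
\item[S3] For all coprime $0<j<k$, two cells of order $kN$ and exponent $k\nu+j$.
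\end{description}
In S3 we have $t=s^kw^b$, where $s$ is the new first coordinate, and the two cells correspond to the two signs of $w$. If $k$ is even then $b$ is odd, so these cells lie over the two different halves of $\phi$. Taking $j=1$, we obtain the following property.
\begin{description}
\item[S4] For $k\geq2$, the type of any arc of contact $k$ in $\phi$ is the type of a new cell of exponent $k\nu+1$.
\end{description}

\begin{cor}\label{rich}
Every pair has a system which contains, for each type of arc and each sign, infinitely many cells of this type and sign.
\end{cor}

\begin{proof}
Subdivide all the cells of a system. By S1 and S4, every type of arc is now the type of a cell. Then cut every cell in the same way along all the hyperplanes $y_1\in\Z$.
\end{proof}

\section{Moving cells}\label{s2}

In this section $m\geq3$. We fix two pairs $(Y,F)$ and $(Y',F')$ of the same kind, and a homeomorphism $h_0:(Y,0)\to(Y',0)$ such that $F=F'\circ h_0$. We assume that $h_0$ preserves the orientation on all chambers, or reverses it on all chambers. This is automatic for $Y=\R^d$.

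A cell $\phi$ of $Y$ and a cell $\psi$ of $Y'$ are \emph{compatible} if they have the same sign and $h_0$ sends the chambers of $\phi$ to those of $\psi$. We may then change the signs of $t$ and $y_1$ in $\psi$, so that corresponding halves of $h_0\circ\phi$ and $\psi$ lie in the same chamber with the same orientation. We always do so.

\subsection{Real Milnor fibres}

We need the following classical fact. Here $B_\rho$ is the open ball of radius $\rho$ in $\R^d$.

\begin{lemma}\label{milnor}
There is an integer $L$ such that, for $\rho$ small and $0<c\leq\rho^L$, the level $|f|=c$ is transverse to $\partial B_\rho$, and $A\cap B_\rho\cap\{|f|=c\}$ is connected for every chamber $A$.
\end{lemma}

\begin{proof}
The restriction of $|f|$ to $\partial B_\rho$ has finitely many nonzero critical values. The least of them is a subanalytic function of $\rho$, hence exceeds a power $\rho^L$. By Ehresmann's theorem, the tube $A\cap B_\rho\cap\{|f|\leq\rho^L\}$ is then a trivial fibration over an interval.

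By the curve selection lemma, there is a vector field $v$ on $A$ with $v(f)=f$ and $v(|x|)>0$ near the origin (see \cite[\S3]{Mi}). Its backward flow preserves $A\cap B_\rho$ and the tube, and pushes any path of $A\cap B_\rho$ into the tube. Since $A\cap B_\rho$ is connected, so are the tube and its fibres.
\end{proof}

\subsection{Infinitely many cells}

\begin{prop}\label{move}
Let $(\phi_i)$ and $(\psi_i)$ be systems such that $\phi_i$ and $\psi_i$ are compatible for all $i$. Denote their orders by $N_i$ and $N'_i$. There is a homeomorphism $\theta$ of $(Y',0)$, which preserves $F'$ and each chamber and is the identity near $F'^{-1}(0)\setminus\{0\}$, such that for every $i$
$$\theta\circ h_0\circ\phi_i(t,y)=\psi_i\big(\sgn(t)|t|^{N_i/N'_i},y\big)\quad\text{near }H.$$
If $h_0$ is a diffeomorphism outside the origin, then so is $\theta$, and $\theta$ is smoothly isotopic to the identity on $Y'\setminus\{0\}$.
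\end{prop}

The proof uses two theorems on embeddings of closed balls of codimension zero which extend to slightly larger balls. An isotopy of such embeddings extends to an ambient isotopy with compact support. Moreover, two such embeddings of one ball in a connected oriented manifold are related by an ambient isotopy with compact support, provided that they have the same orientation (the disc theorem). For the smooth case see \cite[Chapter 8]{Hir}. In the topological case the first statement is proved in \cite{EK}, and the second one follows from the stable homeomorphism theorem \cite{Kir,Qu}.

\begin{proof}
We work in one chamber $A$ of $Y'$, and number $j=1,2,\dots$ the halves of cells which lie in $A$. Each of them gives two families of maps into the levels $|F'|=c$, namely
$$a_{j,c}(y)=h_0\circ\phi_i(\pm c^{1/N_i},y),\qquad b_{j,c}(y)=\psi_i(\pm c^{1/N'_i},y).$$
We construct level-preserving homeomorphisms $\theta_k$ and numbers $c_k>0$ such that
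\begin{equation}\label{ind}
\theta_k\circ\dots\circ\theta_1\circ a_{j,c}=b_{j,c}\quad\text{on }D_k,\text{ for }j\leq k\text{ and }c\leq c_k.
\end{equation}
Suppose this is done for $k-1$, and replace the $a_{j,c}$ with their images under $\theta_{k-1}\circ\dots\circ\theta_1$.

\smallskip
\textbf{Step 1.} By lemma \ref{disjoint}, for $c$ small the maps $a_{j,c}$ with $j\leq k$ define an embedding $a_c$ of $k$ disjoint copies of $D_{k+2}$. In the same way the $b_{j,c}$ define an embedding $b_c$. The images tend to the origin with $c$.

There are $c'\leq\min(c_{k-1},1/k)$ and an open set $W\subset A\cap B_{1/k}$ with the following properties. The map $|F'|:W\to(0,c')$ is a trivial fibration with connected fibre $G$, its fibres tend to the origin as $c\to0$, and they contain the images of $a_c$ and $b_c$. For a pair of the second kind, take the whole levels. For a pair of the first kind, define $W$ by $|x|<\rho(|F'|)$, where $\rho(c)$ is a smooth function tending to $0$ which exceeds $c^{1/L}$ and the norms of $a_c$ and $b_c$, and apply lemma \ref{milnor}.

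By isotopy extension we can trivialize $W$ so that $b_c=b$ is constant on the copies of $D_{k+1}$. Fix $c''\in(0,c')$. On these copies we can also write $a_c=\alpha_c\circ a_{c''}$, where $\alpha_c$ is a family of homeomorphisms of $G$ with $\alpha_{c''}=\id$, whose supports are compact locally uniformly in $c$. By induction $a_c=b$ on the first $k-1$ copies of $D_{k-1}$. Hence $\alpha_c$ is the identity on their images.

\smallskip
\textbf{Step 2.} There is an isotopy $\lambda_\tau$ of $G$, with compact support, which is fixed on the images of the first $k-1$ copies of $D_{k-2}$, and such that $\lambda_1\circ a_{c''}=b$ on all the copies of $D_k$. To construct it, shrink $D_k$ radially into $D_{k-1}$ by an isotopy supported inside $D_{k+1}$ and fixed on $D_{k-2}$. Transport this isotopy by the first $k-1$ components of $a_{c''}$, and also by those of $b$. After these two shrinkings the embeddings agree on the first $k-1$ balls. The complement in $G$ of the corresponding copies of $D_{k-1}$ is connected, because $\dim G\geq2$. We apply the disc theorem to the last ball in this complement, and finally undo the shrinking of $b$.

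Define $\theta_k$ on the fibre over $c$ as $\lambda_{\tau(c)}\circ\alpha_{\mu(c)}^{-1}$. Here $\tau$ and $\mu$ are smooth, with $(\tau,\mu)=(1,c)$ for $c$ small and $(\tau,\mu)=(0,c'')$ for $c$ near $c'$. Extend $\theta_k$ by the identity. Then (\ref{ind}) holds for some $c_k<c'$, and $\theta_k$ is the identity on $b_{j,c}(D_{k-2})$ for $j<k$. Deforming $(\tau,\mu)$ to $(0,c'')$ gives an isotopy from $\theta_k$ to the identity.

\smallskip
\textbf{Step 3.} The support of $\theta_k$ is closed in $Y'\setminus\{0\}$, and it is contained in $B_{1/k}\cap\{0<|F'|<1/k\}$. Since the $\theta_k$ preserve the levels, the composition $\theta=\cdots\circ\theta_2\circ\theta_1$ is locally finite on $Y'\setminus\{0\}$. The same holds for its inverse and for the composition of the isotopies. A homeomorphism of a punctured closed neighbourhood which is the identity near the boundary extends continuously to the origin, so $\theta$ is a homeomorphism of $(Y',0)$.

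The later moves do not destroy (\ref{ind}) on $D_{k-1}$. As $k$ is arbitrary, the required equality holds near $H$. If $h_0$ is smooth outside the origin, all the choices can be made smooth.
\end{proof}

\subsection{Finitely many Nash cells}

For finitely many cells we can stay in the semi-algebraic category. We first prove a disc theorem over a real closed field $\K$. Over $\K$, connected means semi-algebraically connected, and compact means closed and bounded.

\begin{lemma}\label{disc}
Let $G$ be a connected oriented Nash manifold of dimension $n$ over $\K$, and let $a,b:\K^n\to G$ be semi-algebraic open embeddings with the same orientation. For every compact semi-algebraic $D\subset\K^n$, there is a semi-algebraic homeomorphism $\theta$ of $G$, with compact support, such that $\theta\circ a=b$ on $D$.
\end{lemma}

\begin{proof}
The conclusion defines an equivalence relation $a\sim b$. Let $\mathcal E$ be the set of semi-algebraic open embeddings $\ell:\K^n\to\K^n$ with $\ell\sim\id$. It is stable under composition, and $a\circ\ell\sim a$ for $\ell\in\mathcal E$.

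The set $\mathcal E$ contains every map $(\ell_1(y),y_2,\dots,y_n)$ with $\ell_1$ increasing in $y_1$. Indeed, on a slab $|y_1|\leq r$ we can interpolate between $\ell_1$ and $y_1$ with a cut-off function of $y_2,\dots,y_n$, and then extend piecewise affinely in $y_1$. The same holds for the other coordinates. So $\mathcal E$ contains the affine maps of positive determinant, and a homeomorphism $s$ onto the open unit cube.

Suppose first that the images of $a$ and $b$ meet. Then $a^{-1}\circ b$ is a $C^1$ diffeomorphism near some point $y_0$. Put $\ell(y)=y_0+\delta y$ with $\delta>0$ small. On the cube of twice the size, $a^{-1}\circ b\circ\ell=\ell'\circ(\id+\eta)$, where $\ell'$ is affine with positive determinant and $\eta$ is $C^1$-small. Cutting off $\eta$ outside the unit cube, we obtain a homeomorphism $\ell''$ with compact support. Thus $b\circ\ell\circ s=a\circ\ell'\circ\ell''\circ s$, and $a\sim b$.

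In general, triangulate $G$. The union of two adjacent open $n$-simplices and their common open face is the image of an embedding of $\K^n$. Since $G$ is a connected manifold, a finite chain of such open sets joins the image of $a$ to that of $b$.
\end{proof}

\begin{prop}\label{moveNash}
Let $f,g$ be Nash germs in $d\geq3$ variables, and let $h_0$ be a semi-algebraic homeomorphism with $f=g\circ h_0$. Take finitely many cells $\phi_i$ and $\psi_i$ in two Nash systems, with $\phi_i$ and $\psi_i$ compatible and of the same order. There is a semi-algebraic homeomorphism $h$, acting as $h_0$ on the set of chambers, such that $f=g\circ h$ and $h\circ\phi_i=\psi_i$ near $H$.
\end{prop}

\begin{proof}
Fix a chamber $A$ of $g$, and define $a_{j,c}$ and $b_{j,c}$ as before. For every $r$ and all sufficiently small $c$, each of the two families embeds a disjoint union of copies of $D_r$ in $B_{1/r}$. This condition is semi-algebraic in $(r,c)$, so it holds for a semi-algebraic function $r(c)$ tending to infinity as $c\to0$. Put $\rho(c)=\max(1/r(c),c^{1/L})$.

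Let $\K$ be the real closed field of germs at $0^+$ of semi-algebraic functions of $c$. A semi-algebraic object over $\K$ is the germ of a semi-algebraic family parametrized by $c$ \cite[\S7.4]{BCR}. By lemma \ref{milnor}, the sets $A\cap B_{\rho(c)}\cap\{|g|=c\}$ define a connected Nash manifold $G$ over $\K$, of dimension at least two. Apply lemma \ref{disc} to the copies of $D_{r/2}$ one after the other, each time in the complement of those already in place, which is connected.

We obtain a semi-algebraic family of homeomorphisms $\theta_c$ with compact supports, such that $\theta_c\circ a_{j,c}=b_{j,c}$ on $D_{r(c)/2}$. A semi-algebraic family of continuous maps is jointly continuous outside finitely many values of its real parameter \cite[Chapter 6, \S2]{vdD}. So, for $c$ small, $\theta_c$ and its inverse are continuous in all the variables. Since $\rho(c)\to0$, the extension $\theta$ by the identity is a homeomorphism of $(\R^d,0)$. We do this in every chamber and put $h=\theta\circ h_0$.
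\end{proof}

\section{Fukui invariants and arc-analytic homeomorphisms}\label{s3}

\subsection{The classification}

We begin with arbitrary germs.

\begin{thm}\label{mainA0}
Let $f,g$ be nonzero analytic germs in $d\geq3$ variables, and let $h_0$ be a homeomorphism with $f=g\circ h_0$. The following conditions are equivalent:
\begin{enumerate}
\item the bijection of chambers given by $h_0$ sends $T(f)$ onto $T(g)$,
\item this bijection is induced by a homeomorphism $h$ such that $f=g\circ h$ and $\gamma\mapsto h\circ\gamma$ is a bijection between the arcs of finite order for $f$ and those for $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Conversely, choose systems as in corollary \ref{rich}. The type of a cell is the type of an arc, and each type and sign occurs countably infinitely often on both sides. So we can index the systems in such a way that $\phi_i$ and $\psi_i$ are compatible and have the same order. Proposition \ref{move} gives $h$ with $h\circ\phi_i=\psi_i$ near $H$, and (2) follows.
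\end{proof}

Assume now that $f$ and $g$ have no critical point outside the origin. Put $V=f^{-1}(0)$ and $V'=g^{-1}(0)$, and let $S$ be a small sphere around the origin. An \emph{isomorphism of links} is a diffeomorphism $\kappa$ of $S$ such that $f$ and $g\circ\kappa$ have the same sign at every point. It induces a bijection between the chambers of $f$ and $g$, and a bijection between the components of $V\setminus\{0\}$ and $V'\setminus\{0\}$. Denote by $T_\infty(f)$ the set of pairs of components of $V\setminus\{0\}$ which contain the two halves of an arc.

\begin{thm}\label{mainA}
Let $f,g:(\R^d,0)\to(\R,0)$ be analytic germs without critical points outside the origin, and let $\kappa$ be an isomorphism of their links. Assume $d\geq4$, or $d=3$ and $V=\{0\}$. The following conditions are equivalent:
\begin{enumerate}
\item $\kappa$ sends $T(f)$ onto $T(g)$ and $T_\infty(f)$ onto $T_\infty(g)$,
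\item the bijections given by $\kappa$ are induced by a homeomorphism $h$ such that $f=g\circ h$ and $h$, $h^{-1}$ are arc-analytic.
\end{enumerate}
In (2), one can choose $h$ to be an analytic isomorphism outside the origin.
\end{thm}

Before proving the theorem, we state the case where no components have to be recorded.

\begin{cor}\label{corA}
Under the assumptions of theorem \ref{mainA}, suppose that the links are connected or empty. Then $f=g\circ h$ for a homeomorphism $h$ with $h$ and $h^{-1}$ arc-analytic if and only if $f$ and $g$ have the same Fukui invariants with signs.

In particular, in $d\geq3$ variables, the germs which are positive outside the origin are classified up to such homeomorphisms by their sets of orders along arcs.
\end{cor}

\begin{proof}
A connected hypersurface cuts $S$ into two components, so remark \ref{classical} applies. If $V\neq\{0\}$, then $T_\infty(f)$ has one element by the curve selection lemma, and so has $T_\infty(g)$. Finally, a germ which is positive outside the origin has no other critical point, and its link is empty.
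\end{proof}

\begin{ex}
The germs $x^2+y^2+z^2$ and $x^2+y^2+z^4$ take exactly the even orders, so they are related by an arc-analytic homeomorphism with arc-analytic inverse. They are not blow-analytically equivalent in the sense of \cite{KP1}, since the coefficients of $T^2$ in their zeta functions are $2$ and $0$.
\end{ex}

\subsection{A manifold to which the arcs lift}\label{hat}

The homeomorphism of theorem \ref{mainA0} respects only the arcs through the origin. We shall make it analytic elsewhere by approximation on the following manifold.

Let $(\phi_i)$ be a system of a pair $(Y,F)$, where $Y$ now stands for a small open representative. Choose open neighbourhoods $U_i=\{|t|<\delta_i(|y|)\}$ of $H$, with $\delta_i$ decreasing fast enough. Two points with the same image under $\phi_i$ have the same $|t|$, so $\phi_i$ is an open embedding on $U_i\setminus H$. Glue the $U_i$ to $Y\setminus\{0\}$ along these embeddings. The result $\widehat Y$ is Hausdorff by lemma \ref{disjoint}, and it is second countable. So it is a real analytic manifold. It has an analytic projection $\pi$ to $Y$, and $C=\pi^{-1}(0)$ is a closed nonsingular hypersurface. Every arc of finite order lifts to $\widehat Y$.

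Suppose that $h:(Y,0)\to(Y',0)$ is a homeomorphism which is a diffeomorphism outside the origin, and that the $h\circ\phi_i$ form a system of $Y'$. Then $h$ lifts to a diffeomorphism $\widehat h:\widehat Y\to\widehat Y'$, which is analytic near $C$. In the next lemma, approximations are meant in the strong Whitney topology.

\begin{lemma}\label{approx}
\begin{enumerate}
\item Let $Z\subset\widehat Y$ be a closed nonsingular analytic hypersurface on which $\widehat h$ is analytic. Then $\widehat h$ can be $C^2$-approximated by analytic isomorphisms equal to $\widehat h$ on $Z$.
\item A diffeomorphism $\Psi$ which is $C^1$-close to $\widehat h$, and equal to it on $C$, induces a homeomorphism $(Y,0)\to(Y',0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Embed $\widehat Y'$ as a closed analytic submanifold of a Euclidean space \cite{Gr}. By Cartan's theorems A and B \cite{Car}, the restriction of $\widehat h$ to $Z$ extends to an analytic map $k$ with values in that space, and the invertible ideal of $Z$ has finitely many global generators $p_j$. Write $\widehat h=k+\sum p_ja_j$ with $a_j$ smooth. Approximate the $a_j$ by analytic maps, and compose with an analytic retraction onto $\widehat Y'$. The result is an isomorphism, because diffeomorphisms form an open set \cite[Chapter 2]{Hir}.

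(2) Let $\eta$ be a positive continuous function on $\widehat Y$ tending to $0$ at infinity, and require $|\pi'\circ\Psi-\pi'\circ\widehat h|<\eta$. Take a sequence in $Y\setminus\{0\}$ tending to the origin. In $\widehat Y$, a subsequence either converges to a point of $C$ or leaves every compact set. In both cases its image under $\pi'\circ\Psi$ tends to the origin. The same argument applies to $\Psi^{-1}$, which is close to $\widehat h^{-1}$.
\end{proof}

\subsection{Proof of theorem \ref{mainA}}

It is clear that (2) implies (1). Assume (1). We construct a smooth equivalence, correct it on the zero set, and then correct it on the chambers.

\medskip
\textbf{Step 1.} \emph{There is a homeomorphism $h_0$ inducing the same bijections as $\kappa$, which is a diffeomorphism outside the origin, such that $f=g\circ h_0$ and $|h_0(x)|=|x|$ on $V$.}

This step is classical (compare \cite{King}). On the punctured ball bounded by $S$ there is a smooth vector field $v$ with $v(f)=f$ and $v(|x|)>0$, such that $v(|x|)=|x|$ on $V$. Indeed these conditions are convex. They can be met near $V\setminus\{0\}$, where $df$ and $d|x|$ are independent, and outside $V$ as in lemma \ref{milnor}. The backward flow of $v$ identifies the punctured ball with $S\times[0,\infty)$. In these coordinates $f(p,s)=e^{-s}f(p)$, and $|x|=e^{-s}|p|$ on $V$. We do the same for $g$.

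Both functions vanish transversally on $S$, so $g\circ\kappa=wf$ on $S$ with $w$ smooth and positive. Rescaling $\kappa$ in the direction normal to the link, we can assume $w=1$ on the link. Then $h_0(p,s)=(\kappa(p),s+\log w(p))$ is as required.

\medskip
\textbf{Step 2.} \emph{There is a homeomorphism $h_1$ inducing the same bijections, which is a diffeomorphism outside the origin, such that $f=g\circ h_1$. Its restriction $V\to V'$ is an analytic isomorphism outside the origin and induces a bijection on arcs.}

We can assume $V\neq\{0\}$, so that $\dim V\geq3$. Choose systems $(\phi_i)$ and $(\psi_i)$ of $(V,|x|^2)$ and $(V',|x|^2)$ as in corollary \ref{rich}. By the assumption on $T_\infty$, they can be indexed so that $\phi_i$ and $\psi_i$ are compatible. Their orders may differ, and we put $a_i=N_i/N'_i$. By proposition \ref{move}, after an isotopy the restriction of $h_0$ sends $\phi_i(t,y)$ to $\psi_i(\sgn(t)|t|^{a_i},y)$ near $H$.

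We now remove the exponents $a_i$. Choose $c_k$ decreasing to $0$ such that $\psi_1,\dots,\psi_k$ are embeddings with disjoint images on the sets $\{0<|t|^{N'_i}<c_k\}\times D_k$. Let $U_i$ be the interior of the set defined by $|t|^{N'_i}<c_{\max(i,\lceil|y|\rceil)}$. The sets $U_i\setminus H$ are embedded disjointly in $V'\setminus\{0\}$. A compact subset of $V'\setminus\{0\}$ meets only finitely many of them, each in a bounded range of $y$. On $U_i\setminus H$ consider the vector field
$$-(\log a_i)\,t\log|t|\,\frac{\partial}{\partial t},$$
multiplied by a cut-off function supported in $U_i$ and equal to $1$ near $H$. Together these define a complete vector field on $V'\setminus\{0\}$. Near $H$, its flow at time one divides $\log|t|$ by $a_i$. After this second isotopy, $\phi_i$ is sent to $\psi_i$ near $H$.

Apply lemma \ref{approx} on $\widehat V$ with $Z=C$. We obtain a homeomorphism $h_V:V\to V'$ which lifts to an analytic isomorphism $\widehat V\to\widehat V'$. It induces a bijection on arcs, since every nonconstant arc of $V$ has finite order for $|x|^2$. Two close diffeomorphisms which agree on $C$ are isotopic relative to $C$. Therefore $h_V=\vartheta_1\circ h_0$ near the origin, for a smooth isotopy $\vartheta_\tau$ of $V'\setminus\{0\}$.

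It remains to extend this isotopy. Use the coordinates $(q,s)$ of step 1 on $V'\setminus\{0\}$, and cut off the generating vector field $w_\tau(q,s)$ so that it vanishes outside a small neighbourhood of the origin. A collar of the link in $S$ gives coordinates $(q,s,c)$ near $V'\setminus\{0\}$, with $c=g$ and $|c|<\delta e^{-s}$. Let $\varrho$ be a cut-off function supported in $(-\delta,\delta)$, with $\varrho(0)=1$. The vector field $\varrho(ce^s)w_\tau(q,s)$ is tangent to the levels of $g$, and has compact support on each nonzero level. Its flow is thus defined up to time one, and gives a diffeomorphism $\Theta$ of the punctured ball, equal to the identity near $S$. We put $h_1=\Theta\circ h_0$.

\medskip
\textbf{Step 3.} \emph{End of the proof.}

Apply the proof of theorem \ref{mainA0} to $h_1$, in the smooth category. We obtain $h_2$, equal to $h_1$ on $V$, which is a diffeomorphism outside the origin and sends a system of $(\R^d,f)$ to a system of $(\R^d,g)$. Let $\widehat h_2:\widehat Y\to\widehat Y'$ be its lift, and let $\widehat f,\widehat g$ be the lifts of the functions. The zero set of $\widehat f$ is the closed nonsingular hypersurface $Z=C\sqcup(V\setminus\{0\})$. Near each point of $Z$, the function $\widehat f$ is a power of a coordinate up to sign. Moreover $\widehat h_2$ is analytic on $Z$, by step 2.

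Choose an analytic isomorphism $\Psi_1$ as in lemma \ref{approx}. It agrees with $\widehat h_2$ on $Z$, so $\widehat g\circ\Psi_1$ and $\widehat f$ vanish to the same order along each component of $Z$. Hence $\widehat g\circ\Psi_1=w\widehat f$ with $w$ analytic, and $w$ is as $C^1$-close to $1$ as we wish.

Let $\mathcal T$ be the coherent sheaf of analytic vector fields on $\widehat Y'$ which vanish on the zero set of $\widehat g$. The map $\xi\mapsto\xi(\widehat g)/\widehat g$ from $\mathcal T$ to the structure sheaf is surjective. Indeed, $\widehat g$ is a submersion outside its zero set, and where $\widehat g=\pm t^N$ we can use $t\,\partial/\partial t$. By theorem B there is a global section $\xi$ of $\mathcal T$ with $\xi(\widehat g)=\widehat g$. Denote its local flow by $\Phi_s$, and put
$$\Psi(x)=\Phi_{-\log w(x)}\big(\Psi_1(x)\big).$$
If the approximation is fine enough, $\Psi$ is defined everywhere and $C^1$-close to $\widehat h_2$. It is then an analytic isomorphism, equal to $\widehat h_2$ on $Z$, and $\widehat g\circ\Psi=\widehat f$.

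By lemma \ref{approx}, $\Psi$ induces a homeomorphism $h$ with $f=g\circ h$, which is an analytic isomorphism outside the origin. An arc through the origin either lifts to $\widehat Y$, or lies in $V$, where $h=h_V$. In both cases its image is analytic. The same holds for $h^{-1}$. \qed

\section{Zeta functions and blow-Nash equivalence of finite order}\label{s4}

\subsection{Equivalence of finite order}

From now on $f$ and $g$ are nonzero Nash germs with arbitrary singularities, and $Y=\R^d$. A \emph{system of order $M$} is a finite family of Nash cells such that every arc of order at most $M$ lifts to exactly one of them. It plays the role of a modification which is proper only with respect to these arcs.

\begin{defi}\label{deforder}
A semi-algebraic homeomorphism $h$ with $f=g\circ h$ is a \emph{weak blow-Nash equivalence of order $M$} if there is a system $(\phi_i)$ of order $M$ for $f$ such that $(h\circ\phi_i)$ is a system of order $M$ for $g$. It is a \emph{blow-Nash equivalence of order $M$} if the system can be chosen so that, moreover, $\nu(h\circ\phi_i)=\nu(\phi_i)$ for all $i$.
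\end{defi}

Such a homeomorphism induces a bijection between the arcs of order at most $M$. A blow-Nash equivalence in the sense of \cite{Fi} is an equivalence of every order, as one sees by applying the proof of proposition \ref{exist} to a common resolution.

The type of an arc of order $n$ depends only on its $n$-jet. For $\tau=(n,\{A,B\})$ in $T(f)$, the $n$-jets of the arcs of type $\tau$ form a semi-algebraic set $\mathcal X_\tau\subset\R^{nd}$.

\begin{defi}
For $\tau\in T(f)$ of order $n$, put
$$e_f(\tau)=(-1)^{nd}\chi_c(\mathcal X_\tau),$$
where $\chi_c$ is the additive Euler characteristic of semi-algebraic sets. Denote by $\lambda_f(\tau)$ the least value of $\nu(\phi)$, for $\phi$ a cell of type $\tau$ belonging to some system of order $n$.
\end{defi}

Such cells exist by S4. The series $\sum_\tau e_f(\tau)T^n$ is the zeta function of Koike and Parusi\'nski. It is also the value at $u=-1$ of Fichou's zeta function $Z_f(T)\in\Z[u,u^{-1}][[T]]$.

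Both invariants can be computed from any system, and hence from a resolution, by the two following propositions. We prove them in section \ref{proofs}.

\begin{prop}\label{euler}
Let $\Sigma$ be a system of order $M$, and $\tau$ a type of order $n\leq M$. Then
$$e_f(\tau)=\sum_{\phi}m(\phi,\tau)\,(-1)^{d+k\nu(\phi)}.$$
The sum is over the cells of $\Sigma$ whose order $N$ divides $n$, with $k=n/N$. The integer $m(\phi,\tau)\in\{0,1,2\}$ is the number of signs of the leading coefficient of $t\circ\alpha$ for which a lift $\alpha$ of contact $k$ gives an arc of type $\tau$.
\end{prop}

Note that $m(\phi,\tau)$ depends only on $\tau$ and the type of $\phi$. When $N=n$, it equals $2$ if $\phi$ has type $\tau$, and $0$ otherwise.

\begin{prop}\label{lambda}
With the same notation, subdivide once each cell of $\Sigma$ of order less than $n$. Then $\lambda_f(\tau)$ is the least exponent of a cell of type $\tau$ in the resulting family.
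\end{prop}

\subsection{The converse theorem}

\begin{thm}\label{mainB}
Let $f,g$ be nonzero Nash germs in $d\geq3$ variables, let $h_0$ be a semi-algebraic homeomorphism with $f=g\circ h_0$, and let $M\geq1$. Identify the chambers of $f$ and $g$ by means of $h_0$.
\begin{enumerate}
\item This identification is induced by a weak blow-Nash equivalence of order $M$ if and only if $f$ and $g$ have the same types of order at most $M$, and $e_f=e_g$ on these types.
\item It is induced by a blow-Nash equivalence of order $M$ if and only if, in addition, $\lambda_f=\lambda_g$ on these types.
\end{enumerate}
\end{thm}

\begin{cor}\label{corB}
Let $f,g$ be as above, and assume that $\{f>0\}$ and $\{f<0\}$ have at most one chamber each. Then $f$ and $g$ are weakly blow-Nash equivalent up to every finite order if and only if they have the same Fukui invariants with signs and the same Koike--Parusi\'nski zeta functions with signs.
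\end{cor}

Indeed, in this case the coefficients of the zeta functions with signs are the numbers $e_f(\tau)$ for even orders, and $e_f(\tau)/2$ for odd orders.

\begin{proof}[Proof of theorem \ref{mainB}]
Let $h$ be a weak equivalence of order $M$. The cells $\phi_i$ and $h\circ\phi_i$ have the same type. They also have the same sign, because $h$ is a homeomorphism, so their exponents have the same parity. Hence the types of order at most $M$ agree, and $e_f=e_g$ on them by proposition \ref{euler}. If the exponents are equal, then $\lambda_f=\lambda_g$ by proposition \ref{lambda}.

Conversely, choose Nash systems for $f$ and $g$. Call two cells \emph{similar} if they have the same type and the same sign in case (1), and the same type and the same exponent in case (2). By proposition \ref{moveNash}, it suffices to pair the cells of order at most $M$ with similar cells, after finitely many subdivisions. We proceed by induction on the order $n$.

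Suppose that the cells of order less than $n$ are paired. Subdivide each of them once. By S1--S3, the new cells of order less than $n$ are again paired. Let $\tau$ be a type of order $n$. By S4, both systems now contain a cell of type $\tau$. Put
$$P_f(z)=\sum z^{\nu(\phi)},$$
where the sum is over the cells of type $\tau$ for $f$, and define $P_g$ in the same way. In proposition \ref{euler}, the cells of smaller order contribute equally for $f$ and $g$. Therefore $P_f(-1)=P_g(-1)$.

Subdividing a cell of type $\tau$ and exponent $\nu$ adds $z^\nu(1+z)$ to the polynomial, and the other cells that it creates have order greater than $n$. In case (1), each subdivision thus adds one cell of each sign. The difference between the numbers of cells of the two signs is the same for $f$ and $g$. So we can make these numbers equal by subdividing on the side which has fewer cells.

In case (2), both polynomials have lowest degree $\lambda=\lambda_f(\tau)$, by proposition \ref{lambda}. Hence we can write
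$$P_f+z^\lambda(1+z)Q_f=P_g+z^\lambda(1+z)Q_g,$$
where $Q_f$ and $Q_g$ have nonnegative integer coefficients. Adding $1+z+\dots+z^j$ to both, for $j$ large, we can assume that all their coefficients are positive up to their degree. We then realize the terms of $Q_f$ and $Q_g$ by subdivisions, in increasing order of degree. This is possible because subdividing a cell of exponent $\nu$ leaves cells of exponents $\nu$ and $\nu+1$.

We do this for each type of order $n$, which completes the induction.
\end{proof}

\subsection{Application to Brieskorn polynomials}

\begin{ex}
Let $p$ be even, and put $f_k=x^p+y^{kp}+z^{kp}$ for $k\geq1$. The invariants of \cite{KP1} do not separate these germs, whereas Fichou \cite{Fi} shows that they are pairwise not blow-Nash equivalent.

The orders of $f_k$ along arcs are the multiples of $p$. By the computation in \cite{Fi}, the coefficient of $T^{pj}$ in $Z_{f_k}$ is
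$$(u^3-1)u^{-j-2j/k}\quad\text{if }k\mid j,\qquad (u-1)u^{-j-2\lfloor j/k\rfloor}\quad\text{otherwise}.$$
At $u=-1$ both expressions equal $2(-1)^{j+1}$. Moreover $f_k$ increases along rays, so it is semi-algebraically equivalent to $x^2+y^2+z^2$.

By corollary \ref{corA}, all the $f_k$ are related by arc-analytic homeomorphisms with arc-analytic inverses. By corollary \ref{corB}, they are weakly blow-Nash equivalent up to every finite order. So no invariant of weak equivalence of some finite order can separate them.
\end{ex}

The next example shows that equivalence of every finite order does not imply blow-Nash equivalence, even when the jacobians are respected.

\begin{ex}\label{ovals}
For $\ell=1,2$, let $P_\ell$ be a nonsingular ternary quartic form whose real curve has $\ell$ ovals, and put $g_\ell=P_\ell^2+|x|^{10}$. These germs increase along rays, hence are semi-algebraically equivalent. They are resolved by blowing up the origin and then the ovals. The two divisors have $(N,\nu)=(8,3)$ and $(10,4)$.

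One stratum is the complement of the ovals in $\mathbb P^2$, and has Euler characteristic $1$. The others fibre over the ovals, and have Euler characteristic $0$. So the types do not depend on $\ell$, and neither do the numbers $e(\tau)$, by the Denef--Loeser formula \cite{KP1}. In proposition \ref{exist}, choose in each stratum pieces of every possible dimension. The set of pairs $(N,\nu)$ of the resulting cells is then the same for both germs, and so are the numbers $\lambda(\tau)$.

By theorem \ref{mainB}, the germs $g_1$ and $g_2$ are blow-Nash equivalent up to every finite order. They are not blow-Nash equivalent, since the coefficient of $T^8$ in $Z_{g_\ell}$ is
$$(u-1)u^{-3}\big(1+u+u^2-\ell(1+u)\big).$$
\end{ex}

\subsection{Computation of the invariants}\label{proofs}

The first proof is the argument of J.~Denef and F.~Loeser for the change of variables formula \cite[Lemma 3.4]{DL}. We repeat it because our maps are not proper.

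\begin{proof}[Proof of proposition \ref{euler}]
Let $p$ be large. Fix a cell $\phi$ of order $n/k$ and exponent $\nu$, together with a sign. The $p$-jets of the germs $\alpha(s)$ of contact $k$, for which the leading coefficient of $t\circ\alpha$ has this sign, form a set
$$J\simeq\R_{>0}\times\R^{p-k}\times\R^{(d-1)(p+1)}.$$
Thus $\chi_c(J)=(-1)^{pd+d-k}$. The jacobian of $\phi$ has order $j=k(\nu-1)$ along each such $\alpha$.

Suppose that $\gamma\equiv\phi\circ\alpha$ modulo $s^{p+1}$. By Hensel's lemma, $\gamma=\phi\circ\alpha'$ for an analytic germ $\alpha'$ congruent to $\alpha$ modulo $s^{p+1-j}$. Since lifts are unique, this has two consequences. First, the images of the various sets $J$ in the space of $p$-jets of arcs are disjoint. Second, the fibre of $J$ through $\alpha$ consists of the jets $\alpha+s^{p+1-j}\beta$, with $\beta$ taken modulo $s^j$ and $d\phi(\alpha)\beta\equiv0$ modulo $s^j$. By the elementary divisor theorem, this is an affine space of dimension $j$.

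So the image of $J$ has Euler characteristic $(-1)^{pd+d+k\nu}$. The images which have type $\tau$ form a partition of $\mathcal X_\tau\times\R^{(p-n)d}$. This set has Euler characteristic $(-1)^{pd}e_f(\tau)$, and the formula follows.
\end{proof}

\begin{proof}[Proof of proposition \ref{lambda}]
The cells of order at most $n$ in the subdivided family form a system of order $n$, which gives one inequality. For the other one, let $\psi$ be a cell of type $\tau$ in a system $\Sigma'$ of order $n$.

Each arc $\psi(\cdot,y)$ lifts to a cell of $\Sigma$. By Baire's theorem there are a cell $\phi\in\Sigma$ and a radius $r$ such that, for a somewhere dense set of $y$, this arc lifts to $\phi$ with origin in the interior of $D_r$. By semi-algebraicity, $\Phi=\phi^{-1}\circ\psi$ is then defined and bounded for $y$ in an open set and $t>0$ small. By the Puiseux theorem with parameters \cite{Pa}, after shrinking this open set, $\Phi$ is analytic in $(t^{1/q},y)$ for some $q$. The fractional terms vanish for a dense set of $y$, so $\Phi$ is analytic in $(t,y)$.

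Let $N$ be the order of $\phi$, and $k=n/N$. From $f\circ\psi=\pm t^n$ we get $\Phi=(\pm t^k,\Phi')$. Comparing the jacobians, we find
$$\nu(\psi)=k\nu(\phi)+\ord_t\det\frac{\partial\Phi'}{\partial y}.$$
If $k=1$, then $\phi$ has type $\tau$ and $\nu(\phi)\leq\nu(\psi)$, as required.

Let $k\geq2$, and suppose that the determinant has order $0$. By the implicit function theorem, there is an analytic germ $y(t)$ such that $\Phi'(t,y(t))$ is a constant $y_0$. So the arc $\phi(\pm t^k,y_0)$ lifts to $\psi$ with contact $1$. On the other hand, the arc $\phi(\pm t,y_0)$ lifts to a cell of $\Sigma'$, and its composition with $t^k$ lifts to that cell with contact divisible by $k$. This contradicts the uniqueness of lifts. Hence $\nu(\psi)\geq k\nu(\phi)+1$. By S4, the subdivision of $\phi$ contains a cell of type $\tau$ and exponent $k\nu(\phi)+1$, which ends the proof.
\end{proof}

\end{document}
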